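\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\si}{\mathsf{i}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\md}{\textup{-mod}}
\newcommand{\fd}{\textup{fd}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ind}{Ind}
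\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SSu}{SS}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Derived categories of character sheaves via the regular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Penghui Li's block decomposition of the dg category of character sheaves on a simple and simply-connected complex group. The equivalence is constructed directly, by making parabolic restriction equivariant for the relative Weyl group. The equivariant structure comes from the regular locus and a mapping telescope. The proof uses no gluing of categories, purity, Koszul duality or Mackey formula.
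\end{abstract}

\maketitle

\section{Introduction}

\subsection{Springer correspondence}
Let $G$ be a simple and simply-connected complex algebraic group, with maximal torus $T$ and Weyl group $W$. For an algebraic group $L$, write $\N_L$ for its unipotent variety, $Z_L$ for its center and $L^0$ for its identity component. Lusztig's generalized Springer correspondence \cite{Lu84} divides the simple equivariant perverse sheaves on $\N_G$ into series. Each series is induced from a cuspidal local system for a Levi subgroup, and is governed by a relative Weyl group. Li \cite{Li1} proved that the dg category of character sheaves obeys an affine version of this correspondence.

To state it, let $\tW=W\ltimes X_*(T)$ act on $\AA=X_*(T)\otimes\RR$, and let $\tD$ be the set of affine simple roots. A subset $I\subsetneq\tD$ determines an open face $\fa_I$ of the fundamental alcove, on which the roots in $I$ vanish. We denote by
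\begin{itemize}
\item $\AA_I$ the affine span of $\fa_I$;
\item $\tW_I$ the group generated by the reflections in $I$, and $\tW^I=N_{\tW}(\tW_I)/\tW_I$;
\item $L_I\supset T$ the connected reductive subgroup whose simple roots are the linear parts of the elements of $I$;
\item $\fz_I$ the Lie algebra of $Z_{L_I}$, on which $\tW^I$ acts by the linear part of its action on $\AA_I$;
\item $C_I$ the set of isomorphism classes of irreducible cuspidal local systems on unipotent classes of $L_I$, and $c_I=|C_I|$;
\item $\SS_{\fz_I[1]}$ the exterior algebra on $\fz_I$ placed in degree $-1$, and $\#$ the smash product.
\end{itemize}

\subsection{Character sheaves}
Let $\Sh(G/G)$ be the dg category of conjugation-equivariant complexes of sheaves of $\CC$-vector spaces on $G$, in the classical topology. No boundedness or finiteness is imposed. Identify $T^*G$ with $G\times\fg$ by left translation and the Killing form. Of the equivalent definitions of character sheaves \cite{MV,Gi89} we use the microlocal one, as does the proof in \cite{Li1}.

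\begin{defn}
$\Ch(G)\subset\Sh(G/G)$ is the full subcategory of objects whose singular support consists of nilpotent covectors. Its bounded constructible objects form $\Ch_c(G)$, and its perverse objects form $\Ch^\heartsuit_c(G)\subset\Ch_c(G)$.
\end{defn}

Our purpose is to give a new proof of the main theorem of \cite{Li1}. The subscript fd means that the total cohomology is finite dimensional.

\begin{thm}[Li]\label{main}
There are equivalences of abelian, respectively dg, categories
\begin{align*}
\Ch_c^\heartsuit(G)&\simeq\bigoplus_{I\subsetneq\tD}\big(\CC[\tW^I]\md^\heartsuit_\fd\big)^{\oplus c_I},\\
\Ch_c(G)&\simeq\bigoplus_{I\subsetneq\tD}\big(\CC[\tW^I]\#\SS_{\fz_I[1]}\md_\fd\big)^{\oplus c_I},\\
\Ch(G)&\simeq\bigoplus_{I\subsetneq\tD}\big(\CC[\tW^I]\#\SS_{\fz_I[1]}\md\big)^{\oplus c_I}.
\end{align*}
\end{thm}

\subsection{Description by local systems}
Both sides will be compared with a category of local systems. Define $\be:\AA\otimes\CC\to T$ by $\be(x)=\exp(2\pi\sqrt{-1}\,x)$, and write $G_s$ for the centralizer of $s\in T$. Let $\AA_{I,\CC}$ be the complexification of $\AA_I$, and put
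\[
S_I=\be(\AA_{I,\CC}),\qquad S_I^\circ=\{s\in S_I: G_s=L_I\},\qquad N_I=\{g\in G: gS_Ig^{-1}=S_I\}.
\]
Thus $S_I$ is a coset of $Z_{L_I}^0$ in $Z_{L_I}$, and we call $S_I^\circ$ its regular locus. Let $\bc=(I,F)$ run over the pairs with $F\in C_I$. Let $\cO\subset L_I$ be the class carrying $F$, and fix $u\in\cO$. We also regard $F$ as an irreducible representation of $A(u)=\pi_0(Z_{L_I}(u))$.

\begin{thm}\label{modules}
The group $N_I$ preserves $\cO$ and $F$. Let $X_\bc$ be the quotient stack $S_I\cO/N_I$, and let $\D_\bc\subset\Loc(X_\bc)$ consist of the local systems whose stalk cohomology is $F$-isotypic under $A(u)$. Then $\D_\bc$ is a direct summand of $\Loc(X_\bc)$, and
\[
\D_\bc\simeq\CC[\tW^I]\#\SS_{\fz_I[1]}\md .
\]
The complex underlying a module is the multiplicity space of $F$ in a stalk.
\end{thm}

\begin{thm}\label{equivalence}
There is an equivalence $\Psi=(\Psi_\bc):\Ch(G)\to\bigoplus_\bc\D_\bc$. For $s\in S_I^\circ$, the stalk of $\Psi_\bc K$ at $su$ is the $F$-isotypic part of the stalk of $K$ at $su$.
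\end{thm}

Here is the idea for $I=\emptyset$, where $X_\bc=T/N_G(T)$. Parabolic restriction takes a character sheaf to a local system on $T/T$. The difficulty is to make this functor $W$-equivariant, with all higher coherences. Over the regular locus, parabolic restriction is ordinary restriction, so there it is equivariant. The regular locus contains a translate of the compact torus, which is a deformation retract of $T$. This lets us extend the averaging projector of $W$ from the regular locus to an endomorphism of a functor to $\Loc(X_\bc)$. We only check that the extension is idempotent on cohomology sheaves. That is enough, because its mapping telescope is then the required functor. Everything else is checked on stalks.

\begin{eg}
For $G=SL_2$ there are three pairs $\bc$. Two of them come from the vertices of the alcove. Each contributes a copy of the category of complexes of vector spaces, read off from the stalk at $\pm u$ with $u$ regular unipotent. For the third, $S_\emptyset^\circ=\CC^\times\setminus\{\pm1\}$, and the translate of the compact torus can be taken to be the circle $|t|=2$.
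\end{eg}

\subsection{Relation to earlier work}
The proof in \cite{Li1} has three parts. The gluing theorem of Li--Nadler \cite{LN} writes $\Ch(G)$ as a limit of categories of sheaves on unipotent varieties. These are computed from the results of Rider--Russell \cite{RR2}, using purity, a formality theorem for mixed Hodge complexes \cite{CH}, Koszul duality and compact generation. The limit is then evaluated by writing $B\tW^I$ as a homotopy colimit. The sequel \cite{Li2} treats all reductive groups. It keeps the gluing theorem, and handles coherence with graded lifts and weight structures; see also \cite[\S5]{LNY}. None of these steps is used here. Our input from representation theory is the list of classical facts on cuspidal local systems in Theorem~\ref{lusztig}.

Several of our arguments have precedents. Studying induced perverse sheaves on the regular locus goes back to Lusztig \cite{Lu84}; see also \cite{Gi93}. Lemma~\ref{jordan} is a sheaf version of the usual character formulas. Proposition~\ref{monodromic} is the averaging argument of Mirkovi\'c--Vilonen \cite{MV}. Lemma~\ref{alcove} is essentially \cite[Lemmas 3.1 and 5.1]{Li1}, and we reprove it. For finite relative Weyl groups, the splitting in Lemma~\ref{split} is in Bonnaf\'e \cite[\S5]{Bo}. Telescopes of idempotents are from B\"okstedt--Neeman \cite{BN}.

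The ingredient that appears to be new is Lemma~\ref{descent} and its use in place of formality. Its hypothesis of local constancy matters. Gunningham \cite{Gu} obtained a block decomposition for all equivariant $D$-modules on $\fg$, and showed that the analogue of Theorem~\ref{equivalence} compatible with parabolic restriction fails in that setting.

\section{Preliminaries on sheaves}

A dg category means a $\CC$-linear stable $\infty$-category. All functors are derived, and $\Hom$ denotes the complex of morphisms. All stacks are quotients of varieties or manifolds by Lie groups. The facts we need on singular support are (S1)--(S4) of the appendix.

\subsection{Local systems}
Let $\Loc(X)\subset\Sh(X)$ consist of the objects whose cohomology sheaves $\cH^n$ are locally constant, of any rank. This category depends only on the homotopy type of $X$. If a Lie group $H$ acts on a contractible manifold $Y$, taking a stalk gives
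\begin{equation}\label{loc}
\Loc(Y/H)\simeq\Loc(BH)\simeq C_{-*}(H)\md,
\end{equation}
where $C_{-*}(H)$ is the dg algebra of singular chains with complex coefficients.

\begin{lem}\label{chains}
Let $\overline H$ be an algebraic group with $\overline H{}^0=Z\times R$, where $Z$ is a torus with Lie algebra $\fz$ and $R$ is unipotent. Let $H\to\overline H$ be a homomorphism of Lie groups that is an isomorphism on identity components. Then $C_{-*}(H)\simeq\CC[\pi_0H]\#\SS_{\fz[1]}$ as dg algebras.
\end{lem}

\begin{proof}
The group $\overline H/R$ is an extension of $\pi_0\overline H$ by $Z$, whose class is killed by $m=|\pi_0\overline H|$. So there is a homomorphism $\overline H\to Z\rtimes\pi_0\overline H$ that is the identity on $\pi_0$ and the $m$-th power on $Z$. It lifts to $H\to Z\rtimes\pi_0H$, which is an isomorphism on complex homology. Hence $C_{-*}(H)\simeq\CC[\pi_0H]\#C_{-*}(Z)$.

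The algebra $C_{-*}(Z)$ is graded commutative, and $\pi_0H$ acts on it through a finite group. Choose an equivariant linear section of the map from $1$-cycles to $H_1(Z)=\fz$. It extends to an equivariant quasi-isomorphism of algebras $\SS_{\fz[1]}\to C_{-*}(Z)$.
\end{proof}

\subsection{Descent from an open substack}
Let $\pi:\tX\to X$ be a finite covering of stacks. Let $X^\circ\subset X$ be open, and put $\tX^\circ=\pi^{-1}(X^\circ)$.

\begin{lem}\label{descent}
Assume that $\tX$ and $\tX^\circ$ are connected, and that there is a substack $Y\subset\tX^\circ$ for which restriction $\Loc(\tX)\to\Loc(Y)$ is an equivalence. Suppose given dg functors
\[
\sr:\mathscr C\to\Loc(\tX),\qquad \sk:\mathscr C\to\Loc(X^\circ),
\]
and an isomorphism $\sr|_{\tX^\circ}\simeq\pi^*\sk$. Then there are a dg functor $\Phi:\mathscr C\to\Loc(X)$ and an isomorphism $\pi^*\Phi\simeq\sr$ with the following property. For all $K\in\mathscr C$ and all $n$, the resulting isomorphism $\pi^*\cH^n(\Phi K)\simeq\pi^*\cH^n(\sk K)$ on $\tX^\circ$ is the pullback of an isomorphism $\cH^n(\Phi K)|_{X^\circ}\simeq\cH^n(\sk K)$.
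\end{lem}

\begin{proof}
The functor $\pi_*=\pi_!$ is $t$-exact, and is both left and right adjoint to $\pi^*$. The unit $\eta:\id\to\pi_*\pi^*$ and the trace $\tr:\pi_*\pi^*\to\id$ satisfy $\tr\circ\eta=d$, the degree of $\pi$. Put $\Theta=\pi_*\sr$. Its restriction $\Theta|_{X^\circ}=\pi_*\pi^*\sk$ has the endomorphism $e^\circ=d^{-1}\eta\circ\tr$. Let
\[
t^\circ:(\pi^*\Theta)|_{\tX^\circ}\to\sr|_{\tX^\circ}
\]
be adjoint to $e^\circ$. By the assumption on $Y$, the natural transformation $t^\circ|_Y$ is the restriction of some $t:\pi^*\Theta\to\sr$. Let $e:\Theta\to\Theta$ be adjoint to $t$, and set
\[
\Phi=\colim\big(\Theta\xrightarrow{\,e\,}\Theta\xrightarrow{\,e\,}\Theta\xrightarrow{\,e\,}\cdots\big).
\]
This requires no coherence data, since a sequential diagram is determined by its successive arrows.

Evaluate on an object $K$. The maps $\cH^n(t)$ and $\cH^n(t^\circ)$ are morphisms of ordinary local systems on the connected stack $\tX^\circ$. They agree on $Y$, so they are equal. Hence $\cH^n(e)|_{X^\circ}=\cH^n(e^\circ)$. The latter is an idempotent with the same kernel as the surjection $\cH^n(\tr)$. Since $\cH^n$ commutes with filtered colimits, the map $\cH^n(\Theta K)\to\cH^n(\Phi K)$ is identified over $X^\circ$ with
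\[
\tr:\pi_*\pi^*\cH^n(\sk K)\to\cH^n(\sk K).
\]

Now compose the unit $\sr\to\pi^*\pi_!\sr=\pi^*\Theta$ with $\pi^*\Theta\to\pi^*\Phi$. By the triangle identity, the composite induces the identity of $\pi^*\cH^n(\sk K)$ over $\tX^\circ$. A map of local systems on a connected stack is invertible if it is invertible at one point. So $\sr\to\pi^*\Phi$ is an isomorphism, and it has the stated property.
\end{proof}

\subsection{Parabolic induction and restriction}
Let $P=MU\subset G$ be a parabolic subgroup with Levi factor $M\supset T$, and consider
\[
M/M\xleftarrow{\ q\ }P/P\xrightarrow{\ p\ }G/G .
\]
Since $U$ is contractible, $\Sh(M/M)\simeq\Sh(M/P)$. The map $P/P\to M/P$ is an affine space bundle. Hence $q^*$ has a left adjoint $q_\natural$, given by $!$-pushforward along this bundle followed by $[2\dim U]$, and $q_\natural$ commutes with base change. Put
\[
\Ind_P=p_*q^*,\qquad \Res_P=q_\natural p^*.
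\]
Then $\Res_P$ is \emph{left} adjoint to $\Ind_P$. As $p$ is proper, the right adjoint of $\Ind_P$ is $q_*p^!$. The same formulas define functors between sheaves on unipotent varieties, for any connected reductive group.

For $s\in T$ the group $G_s$ is connected \cite[Theorem 8.1]{St}. It has the parabolic subgroup $P_s=P\cap G_s$, with Levi factor $M_s=M\cap G_s$. For $K\in\Sh(G/G)$, let $K|_s\in\Sh(\N_{G_s}/G_s)$ be its pullback along $v\mapsto sv$. We use the same notation for $M$.

\begin{lem}\label{jordan}
There are isomorphisms
\[
(\Res_PK)|_s\simeq\Res_{P_s}(K|_s),\qquad (\Ind_PE)|_s\simeq\bigoplus_t\Ind_{P_t}(E|_t).
\]
Here $t$ runs over representatives of the orbits of the Weyl group of $M$ on $Ws$, and $G_t$ is identified with $G_s$ by conjugation.
\end{lem}

\begin{proof}
For $Q\in\{G,P,M\}$, let $Q(s)\subset Q$ be the closed set of elements whose semisimple part is $Q$-conjugate to $s$. Taking semisimple parts is a morphism $Q(s)\to Q/Q_s$, because in a faithful representation it is given by one fixed polynomial. Thus
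\begin{equation}\label{fibre}
Q(s)\simeq Q\times^{Q_s}s\N_{Q_s},\qquad Q(s)/Q\simeq\N_{Q_s}/Q_s .
\end{equation}
The preimage of $M(s)$ in $P$ is $P(s)$, and $P\cap G(s)=\coprod_tP(t)$. Apply base change for $q_\natural$ and for $p_*$.
\end{proof}

\begin{prop}\label{monodromic}
For $K\in\Ch(G)$, the sheaf on $M$ underlying $\Res_PK$ is locally a pullback along $M\to M/Z_M^0$.
\end{prop}

\begin{proof}
Let $m:G\times U\to G$ be multiplication and $\pr:G\times U\to G$ the projection. Put $K'=\pr_!m^*K$. By base change, the sheaf in question is $K'|_M[2\dim U]$, and $K'$ is the pullback of a sheaf on $G/U$.

The nilpotent covectors form a closed conic subset $\Lambda\subset T^*G$ that is stable under right translations. So $\SSu(m^*K)\subset\Lambda\times T^*U$ by (S1), and $\SSu(K')\subset\Lambda$ by (S4). By (S1), the covectors in $\SSu(K')$ also lie in $\mathfrak u^\perp=\mathfrak p$. A nilpotent element of $\mathfrak p$ is orthogonal to the center of $\mathfrak m$. So by (S1) again, $K'$ is locally a pullback along $G\to G/Z_M^0$. Restrict to $M$.
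\end{proof}

\subsection{Cuspidal local systems}
Let $L$ be a connected reductive group. An irreducible equivariant local system on a unipotent class is \emph{cuspidal} if its intersection complex is killed by $q_*p^!$ for every proper parabolic subgroup of $L$. We use the following published results.

\begin{thm}\label{lusztig}
Let $F$ be a cuspidal local system on a class $\iota:\cO\hookrightarrow\N_L$, and let $u\in\cO$.
\begin{enumerate}
\item $F$ is clean: $\iota_!F\simeq\iota_*F$. \textup{(\cite[Theorem 23.1]{Lu86}; see also \cite[Proposition 4.2]{RR1}.)}
\item The sheaf $\CC\boxtimes F$ on $Z_L^0\cO$, extended by zero to $L$, has nilpotent singular support. \textup{(It is a shifted character sheaf by \cite[Theorem 23.1]{Lu86}, so \cite{MV} applies.)}
\item $Z_L(u)^0$ is the product of $Z_L^0$ and a unipotent group. \textup{(\cite[Proposition 2.8]{Lu84}.)}
\item Suppose $L$ is a Levi subgroup of a connected reductive group $G'$. Every element of $N_{G'}(L)/L$ has a representative in $Z_{G'}(u)^0$. If $L$ is a maximal proper Levi subgroup, then $N_{G'}(L)/L$ has order two. \textup{(\cite[Theorem 9.2]{Lu84}, \cite[\S5]{Bo}.)}
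\item A simple perverse sheaf on $\N_L/L$ that is not cuspidal is a direct summand of $\Ind_QE$, for some proper parabolic subgroup $Q$ and some $E$. \textup{(\cite[\S6]{Lu84}.)}
\end{enumerate}
\end{thm}

Say that $F$ \emph{occurs} in $E\in\Sh(\N_L/L)$ if it is a constituent of some $\cH^n(E|_\cO)$.

\begin{lem}\label{detect}
\begin{enumerate}
\item No cuspidal local system occurs in $\Ind_QE$ if $Q\subset L$ is a proper parabolic subgroup.
\item Let $E\in\Sh(\N_L/L)$. If no cuspidal local system occurs in $E$, and $\Res_QE=0$ for all proper parabolic subgroups $Q$, then $E=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be cuspidal, and put $\SS=\SS_{\mathrm{Lie}(Z_L)[1]}$. By Lemma~\ref{chains} and Theorem~\ref{lusztig}(3),
\[
\Loc(\cO/L)\simeq(\CC[\pi_0Z_L(u)]\otimes\SS)\md .
\]
For $E\in\Sh(\N_L/L)$, let $E_F$ be the $\SS$-module of multiplicities of $F$ in $E|_\cO$. Then $\Hom(E,\iota_*F)=\Hom_\SS(E_F,\CC)$. If this vanishes, so does $\Hom_\SS(E_F,\SS^*)=E_F^*$, because $\SS^*$ is a finite iterated extension of shifts of $\CC$. Therefore $F$ occurs in $E$ if and only if $\Hom(E,\iota_*F)\neq0$.

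By cleanness, $\iota_*F$ is a shift of the intersection complex of $F$. So (1) follows by adjunction. In (2) we get $\Hom(E,C)=0$ for every cuspidal simple perverse sheaf $C$. The same holds for the other simple perverse sheaves, by Theorem~\ref{lusztig}(5) and adjunction. Hence it holds for every bounded constructible $C$. Taking $C=x_*\CC$ for a point $x:\mathrm{pt}\to\N_L/L$ shows that the stalk $E_x$ vanishes.
\end{proof}

\section{Proof of Theorem~\ref{modules}}

We first recall some standard facts. For $x\in\AA\otimes\CC$, the roots of $G_{\be(x)}$ are the linear parts of the affine roots vanishing at $x$. Its Weyl group is identified with the stabilizer of $x$ in $\tW$. In particular $L_I=G_{\be(y)}$ for $y\in\fa_I$. For $x\in\AA_{I,\CC}$, we have $\be(x)\in S_I^\circ$ exactly when every affine root vanishing at $x$ vanishes on $\AA_I$. So $S_I^\circ$ is Zariski open and dense in $S_I$, and $L_I$ is the centralizer of $S_I$.

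The group $\tW^I$ is the group of transformations of $\AA_I$ induced by its stabilizer in $\tW$. For $y\in\AA_I$, the centralizer of $Z_{L_I}^0$ in $G_{\be(y)}$ is $L_I$. Thus $L_I$ is a Levi subgroup of $G_{\be(y)}$, and
\begin{equation}\label{stab}
N_{G_{\be(y)}}(L_I)/L_I=\{\gamma\in\tW^I:\gamma y=y\}.
\end{equation}

\begin{lem}\label{alcove}
\begin{enumerate}
\item Every semisimple element of $G$ is conjugate into some $S_I^\circ$.
\item If $c_I>0$, then $\tW^I$ is a Coxeter group, with the reflections in the walls of $\fa_I\subset\AA_I$ as simple reflections.
\item If $c_I>0$ and $I'\neq I$, then no element of $S_I^\circ$ is conjugate to an element of $S_{I'}^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider $\be(x)\in T$. The affine roots vanishing at $x$ have a common real zero, namely $\operatorname{Re}x$. Their real zero set is spanned by a facet, so it equals $w\AA_I$ for some $w\in\tW$ and some $I$. Then $\be(w^{-1}x)\in S_I^\circ$.

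(2) The affine roots cut out a locally finite, $\tW^I$-stable set of hyperplanes in $\AA_I$, and $\fa_I$ is one of its chambers. Let $y$ be a general point of one of these hyperplanes. Then $L_I$ is a maximal proper Levi subgroup of $G_{\be(y)}$. By \eqref{stab} and Theorem~\ref{lusztig}(4), $\tW^I$ contains the reflection in that hyperplane.

By \cite[V, \S3]{Bou}, these reflections generate a group that is transitive on chambers, and is a Coxeter group on the reflections in the walls of $\fa_I$. An element of $\tW$ preserving $\fa_I$ fixes it pointwise, so $\fa_I$ has trivial stabilizer in $\tW^I$. Hence the reflection group is all of $\tW^I$.

(3) Such a conjugacy gives $w\in\tW$ with $w\AA_{I'}=\AA_I$. Then $w\fa_{I'}$ is a chamber of $\AA_I$, so it is conjugate to $\fa_I$ by (2). But distinct faces of the fundamental alcove are not conjugate.
\end{proof}

Now fix $\bc=(I,F)$, and abbreviate $L=L_I$, $Z=Z_L^0$, $S=S_I$, $N=N_I$ and $\Gamma=\tW^I$. The groups $N$ and $\Gamma$ induce the same transformations of $S$. Indeed, an element of $N$ normalizes $L$, so modulo $L$ it represents some $w\in W$ preserving $S$. Since $\be^{-1}(S)$ is the union of the $X_*(T)$-translates of $\AA_{I,\CC}$, some lift of $w$ to $\tW$ preserves $\AA_I$. The converse is clear. The kernels of the two actions are $L$ and the translation lattice $X_*(Z)$. Hence $N/L\simeq\Gamma/X_*(Z)$, and this group is finite. Put
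\[
H=Z_N(u)\times_{N/L}\Gamma .
\]
The kernel of $H\to\Gamma$ is $Z_L(u)$, so there is an exact sequence $1\to A(u)\to\pi_0H\to\Gamma$.

\begin{lem}\label{split}
The map $\pi_0H\to\Gamma$ has a section whose image commutes with $A(u)$. Thus $\pi_0H\simeq A(u)\times\Gamma$.
\end{lem}

\begin{proof}
For $I\subset J\subsetneq\tD$, let $\Gamma_J\subset\Gamma$ be the stabilizer of a point of $\fa_J$. By \eqref{stab}, $\Gamma_J=N_{L_J}(L)/L$, and this identification respects the actions on $S$. So the group
\[
R_J=N_{L_J}(L)\cap Z_{L_J}(u)^0
\]
embeds in $H$, compatibly with enlarging $J$. It maps onto $\Gamma_J$ by Theorem~\ref{lusztig}(4). The kernel is the centralizer of the torus $Z$ in the connected group $Z_{L_J}(u)^0$. It is therefore connected, and equals $Z_L(u)^0$.

We obtain compatible sections $\sigma_J:\Gamma_J\to\pi_0H$. The image of $\sigma_J$ is normalized by the normal subgroup $A(u)$ and meets it trivially, so the two commute. Each Coxeter generator of $\Gamma$ lies in some $\Gamma_J$. So does each pair of generators whose product has finite order, because the two corresponding walls of the simplex $\overline{\fa_I}$ meet. Hence the $\sigma_J$ respect the Coxeter relations and extend to $\Gamma$.
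\end{proof}

\begin{proof}[Proof of Theorem~\ref{modules}]
By Lemma~\ref{split}, $N=L\cdot Z_N(u)$, and $Z_N(u)$ acts on $A(u)$ by inner automorphisms. So $N$ preserves $\cO$ and $F$. We have $S\cO\simeq S\times\cO$, and $H\to Z_N(u)$ is surjective with kernel $X_*(Z)$. Therefore
\[
X_\bc\simeq S/Z_N(u)\simeq\AA_{I,\CC}/H .
\]
By Theorem~\ref{lusztig}(3), Lemma~\ref{chains} applies to $H\to Z_N(u)$. The group $A(u)$ acts trivially on $\fz_I$. So \eqref{loc} and Lemma~\ref{split} give
\[
\Loc(X_\bc)\simeq\big(\CC[A(u)]\otimes(\CC[\Gamma]\#\SS_{\fz_I[1]})\big)\md .
\]
The subcategory $\D_\bc$ is the summand cut out by the central idempotent of $F$ in $\CC[A(u)]$.
\end{proof}

\section{Derived Springer theory on the regular locus}

We keep $\bc$ and the abbreviations above. Let $M=Z_G(Z)$, and choose a parabolic subgroup $P=MU$ of $G$ with Levi factor $M$. For every $s\in S$ we have $M_s=L$, since this group is connected and its roots are those that are trivial on $sZ=S$. Put $\Sigma=S\N_L$ and $\Sigma^\circ=S^\circ\N_L$, and consider the diagram
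\[
\xymatrix{
\Sigma U/LU\ar[r]\ar[d]_b\ar@/^1.3pc/[rr]^a & P/P\ar[r]_p\ar[d]^q & G/G\\
\Sigma/L\ar[r]^\epsilon & M/M,
}
\]
where all quotients are by conjugation. The square is Cartesian, so $b^*$ has a left adjoint $b_\natural$. We note two properties of the diagram.

First, $\epsilon$ is finite, and hence $a$ is proper. Indeed, fix $s\in S$. By \eqref{fibre}, the map $M\times^L\Sigma\to M$ is the multiplication $Z\times M(s)\to M$. This is finite, because $M(s)$ is closed in a coset of $[M,M]$ and $Z\times[M,M]\to M$ is finite.

Second, $b$ is an isomorphism over $\Sigma^\circ/L$. Indeed, for $g\in\Sigma^\circ$ the operator $\operatorname{Ad}(g)-1$ is invertible on $\mathfrak u$. So conjugation gives an isomorphism $U\times\Sigma^\circ\simeq\Sigma^\circ U$.

\subsection{The functor $\Psi_\bc$}
Put $X=X_\bc$ and $\tX=S\cO/L$, with the finite covering $\pi:\tX\to X$ and the inclusion $\iota:\tX\to\Sigma/L$. Let $X^\circ=S^\circ\cO/N$, and let $\kappa:X^\circ\to G/G$ be the natural map. Define
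\[
\sr=\iota^*b_\natural a^*\simeq\iota^*\epsilon^*\Res_P,\qquad
\si=a_*b^*\iota_*\simeq\Ind_P\,\epsilon_*\iota_* .
\]
Then $\sr:\Sh(G/G)\to\Sh(\tX)$ is left adjoint to $\si$. The second property above gives an isomorphism
\begin{equation}\label{regular}
\sr|_{\tX^\circ}\simeq\pi^*\kappa^* .
\end{equation}

Let $K\in\Ch(G)$. By Proposition~\ref{monodromic}, the sheaf $\sr K$ on $S\times\cO$ is locally a pullback from $\cO$. It is also $L$-equivariant, so it is a local system. By \eqref{regular}, $\kappa^*K$ is a local system too.

The stacks $\tX$ and $\tX^\circ$ are connected. Let $S'\subset S$ be a coset of the maximal compact subgroup of $Z$. Every root has constant absolute value on $S'$. For general $S'$, this value is different from $1$ for all roots outside $M$. Then $G_s=M_s=L$ for all $s\in S'$, that is, $S'\subset S^\circ$. The substack $Y=S'\cO/L\subset\tX^\circ$ is a deformation retract of $\tX$.

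Thus Lemma~\ref{descent} applies to $\sr$ and $\sk=\kappa^*$. It gives a functor
\[
\Phi:\Ch(G)\to\Loc(X),\qquad \pi^*\Phi\simeq\sr .
\]
We define $\Psi_\bc$ to be $\Phi$ followed by the projection onto $\D_\bc$. By \eqref{regular}, its stalks are as described in Theorem~\ref{equivalence}. In particular, for any one $s\in S^\circ$,
\begin{equation}\label{vanish}
\Psi_\bc K=0\iff F\text{ does not occur in }K|_s .
\end{equation}

\subsection{Induced sheaves}
For $D\in\D_\bc$ put $K_D=\si(\pi^*D)$. The object $\pi_*\pi^*D=D\otimes\CC[N/L]$ lies in $\D_\bc$, and has $D$ as a direct summand. Let $G_\bc\subset G$ be the irreducible constructible set of all conjugates of elements of $S^\circ\cO$.

\begin{prop}\label{induced}
\begin{enumerate}
\item $K_D$ lies in $\Ch(G)$ and is supported on $\overline{G_\bc}$.
\item The map $\beta:\Phi K_D\to\pi_*\pi^*D$, adjoint to the counit $\pi^*\Phi K_D\simeq\sr\si(\pi^*D)\to\pi^*D$, is an isomorphism.
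\item $\Psi_{\bc'}K_D=0$ for $\bc'\neq\bc$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $E=\iota_*\pi^*D$, so that $K_D=a_*b^*E$. Locally on $S$, each cohomology sheaf of $\pi^*D$ has the form $V\otimes(\CC\boxtimes F)$ for a vector space $V$. The functor $\iota_*$ has finite cohomological dimension. It commutes with $V\otimes-$ on such sheaves, since its stalks are cohomology groups of finite cell complexes. So cleanness gives $E=\iota_!\pi^*D$.

(1) The sheaf $b^*E$ vanishes outside $S\cO U$. The subset $S^\circ\cO U$ is dense there and consists of conjugates of elements of $S^\circ\cO$. As $a$ is proper, this gives the claim on supports.

Regard $E$ as a sheaf on $L$. Its singular support is nilpotent, by Theorem~\ref{lusztig}(2) and (S3). The sheaf $K_D$ is a direct image along $G\times^{LU}LU\to G$, and this map is proper on the support. By (S1) and (S2), every covector in $\SSu(K_D)$ is conjugate to a pair $(g,\xi)\in\Sigma U\times\fg$ such that
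\[
\operatorname{Ad}(g)\xi=\xi,\qquad \xi\perp\mathfrak u,\qquad
\text{the orthogonal projection of $\xi$ to $\mathfrak l$ is nilpotent}.
\]
The second condition says that $\xi\in\mathfrak p$. By the first, the image $\bar\xi\in\mathfrak m$ is fixed by the image of $g$ in $\Sigma$, and hence by its semisimple part $s\in S$. Since $M_s=L$, we get $\bar\xi\in\mathfrak l$. By the third condition $\bar\xi$ is nilpotent, and therefore so is $\xi$.

(2) Extend $\pi$ and $\kappa$ to the commutative square
\[
\xymatrix{
\Sigma^\circ/L\ar[r]\ar[d]_\pi & \Sigma U/LU\ar[d]^a\\
\Sigma^\circ/N\ar[r]^\kappa & G/G,
}
\]
whose top arrow is the open embedding $\Sigma^\circ/L\simeq\Sigma^\circ U/LU$. The map $G\times^N\Sigma^\circ\to G$ is injective. Indeed, an element conjugating $s\in S^\circ$ to $s'\in S^\circ$ normalizes $L$ and $Z$, so it takes $S=sZ$ to $s'Z=S$.

Next, an element of $s\N_LU$ with $s\in S$ has semisimple part conjugate to $s$. This is conjugate into $S^\circ$ only if $\dim G_s=\dim L$, that is, only if $s\in S^\circ$. So the top arrow identifies the fibers of $\pi$ with the corresponding fibers of $a$. Since $a$ is proper, the base change map
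\begin{equation}\label{basechange}
\kappa^*K_D=\kappa^*a_*b^*E\longrightarrow\pi_*(E|_{\Sigma^\circ})
\end{equation}
is an isomorphism on stalks, and hence an isomorphism.

By definition, \eqref{basechange} is adjoint to the restriction of the counit $a^*a_*b^*E\to b^*E$. Since $b$ is an isomorphism over $\Sigma^\circ/L$, this restriction agrees on $\tX^\circ$ with the counit $\sr\si(\pi^*D)\to\pi^*D$. The last property in Lemma~\ref{descent} therefore identifies $\cH^n(\beta)|_{X^\circ}$ with $\cH^n$ of \eqref{basechange}. So $\beta$ is invertible on $X^\circ$. As a map of local systems on the connected stack $X$, it is invertible.

(3) Let $\bc'=(I',F')$ and $s\in S_{I'}^\circ$. By \eqref{vanish} we must show that $F'$ does not occur in $K_D|_s$. Suppose $I'=I$. By \eqref{basechange}, $K_D|_s$ vanishes outside $\cO$ and is $F$-isotypic on $\cO$, which proves the claim.

Suppose $I'\neq I$, and apply Lemma~\ref{jordan} to $K_D=\Ind_P(\epsilon_*E)$. A summand can be nonzero only if its representative $t$ can be chosen in $S$. Then $t\notin S^\circ$ by Lemma~\ref{alcove}(3). So $M_t=L\neq G_t$, and $P_t$ is a proper parabolic subgroup of $G_t$. Now apply Lemma~\ref{detect}(1).
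\end{proof}

\section{Proof of the main theorem}

\begin{lem}\label{conservative}
If $K\in\Ch(G)$ and $\Psi_\bc K=0$ for all $\bc$, then $K=0$.
\end{lem}

\begin{proof}
We show that $K|_s=0$ for all $s\in T$, by induction on $\dim G_s$. By Lemma~\ref{alcove}(1) and \eqref{vanish}, no cuspidal local system occurs in $K|_s$. By Lemma~\ref{detect}(2), it remains to show that $\Res_Q(K|_s)=0$ for every proper parabolic subgroup $Q\subset G_s$.

We may assume that $Q$ is defined by a cocharacter $\lambda$ of $T$. Let $P=MU$ be the parabolic subgroup of $G$ defined by $\lambda$, so that $P_s=Q$. For general $z\in\CC^\times$, the element $t=s\lambda(z)$ has centralizer $G_t=M_s\subsetneq G_s$. By induction $K|_t=0$, so $(\Res_PK)|_t=0$ by Lemma~\ref{jordan}.

Since $\lambda(z)\in Z_M^0$, Proposition~\ref{monodromic} shows that $\Res_PK$ has isomorphic stalks at $sv$ and $tv$, for every $v\in\N_{M_s}$. Hence $\Res_Q(K|_s)\simeq(\Res_PK)|_s=0$.
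\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivalence}]
Let $D\in\D_\bc$. Proposition~\ref{induced} gives $\Psi K_D\simeq\pi_*\pi^*D$. For any $K\in\Ch(G)$, the composite
\[
\Hom(K,K_D)\xrightarrow{\ \Psi\ }\Hom(\Psi K,\Psi K_D)\overset{\beta}{\simeq}\Hom(\Phi K,\pi_*\pi^*D)\simeq\Hom(\sr K,\pi^*D)
\]
is the adjunction isomorphism for $(\sr,\si)$, by the definition of $\beta$. Let $\mathscr I\subset\Ch(G)$ be the class of direct summands of finite sums of objects $K_D$, for varying $\bc$ and $D$. It follows that
\begin{equation}\label{ff}
\Psi:\Hom(K,K')\xrightarrow{\ \sim\ }\Hom(\Psi K,\Psi K')\qquad(K\in\Ch(G),\ K'\in\mathscr I).
\end{equation}

Each $D\in\D_\bc$ is a summand of $\Psi K_D$. By \eqref{ff}, the corresponding idempotent lifts to $K_D$. It splits, because $\Sh(G/G)$ has countable direct sums \cite{BN}. So every object of $\bigoplus_\bc\D_\bc$ has the form $\Psi K'$ with $K'\in\mathscr I$.

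Given $K\in\Ch(G)$, choose $K'\in\mathscr I$ and an isomorphism $\Psi K\simeq\Psi K'$. By \eqref{ff}, it lifts to a map $K\to K'$, whose cone is zero by Lemma~\ref{conservative}. Thus $\mathscr I=\Ch(G)$, and $\Psi$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The third equivalence is the composite of those in Theorems~\ref{equivalence} and~\ref{modules}.

For the second, let $K\in\Ch(G)$ and put $D_\bc=\Psi_\bc K$. If $K$ is bounded constructible, then each $D_\bc$ has finite dimensional stalks, since these are summands of stalks of $K$. Conversely, suppose that all $D_\bc$ have finite dimensional stalks. Then each $K_{D_\bc}=a_*b^*\iota_*\pi^*D_\bc$ is bounded constructible. So is $K$, which is a summand of $\bigoplus_\bc K_{D_\bc}$.

For the first, recall that the singular support of a constructible complex is the union of those of its perverse cohomology sheaves. Hence the perverse $t$-structure restricts to a bounded $t$-structure on $\Ch_c(G)$. Let $K$ be a perverse object with $\Psi K\in\D_\bc$. It is a summand of some $K_D$, so it is supported on $\overline{G_\bc}$. Its stalk at a general point of $G_\bc$ is therefore concentrated in degree $-\dim G_\bc$. The same then holds for the local system $\Psi_\bc K$.

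Every perverse object of $\Ch_c(G)$ is a direct sum of such objects. So the equivalence $(\Psi_\bc[-\dim G_\bc])_\bc$ takes the perverse heart into the standard heart. It is therefore $t$-exact, and identifies the two hearts. Finally, the standard heart of $\CC[\tW^I]\#\SS_{\fz_I[1]}\md_\fd$ is $\CC[\tW^I]\md^\heartsuit_\fd$.
\end{proof}

\appendix
\section{Estimates on singular support}

Let $f:Y\to Y'$ be a map of real manifolds. We have used the following facts. The results of \cite{KS} are stated for bounded complexes; for the extension of the theory to unbounded complexes see \cite{RS}.
\begin{itemize}
\item[(S1)] Suppose $f$ is a submersion. Then $\SSu(f^*E)$ consists of the pullbacks of the covectors in $\SSu(E)$. A sheaf on $Y$ is locally a pullback along $f$ if and only if its singular support annihilates the tangent spaces to the fibers \cite[Proposition 5.4.5]{KS}.
\item[(S2)] Suppose $f$ is proper on the support of $E$. Then every covector in $\SSu(f_*E)$ pulls back, at some point of the fiber, to a covector in $\SSu(E)$ \cite[Proposition 5.4.4]{KS}.
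\item[(S3)] The sheaves with singular support in a given closed conic set are stable under limits and colimits (\cite[Exercise V.7]{KS}, \cite[Proposition 3.4]{GV}). By truncation, a complex has this property if all its cohomology sheaves do.
\item[(S4)] Let $\Lambda\subset T^*Y$ be closed and conic, and let $\pr:Y\times\RR^n\to Y$ be the projection. If $\SSu(E)\subset\Lambda\times T^*\RR^n$, then $\SSu(\pr_!E)\subset\Lambda$.
\end{itemize}

\begin{proof}[Proof of \textup{(S4)}]
Let $B_k\subset\RR^n$ be the open ball of radius $k$, and put $E_k=E\otimes\CC_{Y\times B_k}$. By \cite[Corollary 6.4.5]{KS}, every covector in $\SSu(E_k)$ is, in local coordinates, a limit of sums of covectors in $\SSu(E)$ and in $\SSu(\CC_{Y\times B_k})$. The latter have zero component along $Y$, and $\Lambda$ is closed. So $\SSu(E_k)\subset\Lambda\times T^*\RR^n$. The projection is proper on the support of $E_k$, so $\SSu(\pr_!E_k)\subset\Lambda$ by (S2). Since $\pr_!E=\colim_k\pr_!E_k$, we conclude by (S3).
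\end{proof}

\end{document}
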